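\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mM}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\hfg}{\widehat{\fg}}
\newcommand{\hfh}{\widehat{\fh}}
\newcommand{\hfb}{\widehat{\fb}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hI}{\widehat{I}}
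\newcommand{\hW}{\widehat{W}}
\newcommand{\Cg}{\mathcal{C}\fg}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gD}{\Delta}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\gs}{\sigma}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ol}{\overline}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}

\begin{document}
\title{Demazure filtrations of Weyl modules and finite crystals:\\
direct proofs of Naoi's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naoi proved that a Weyl module for a non-simply laced current algebra is filtered by level one Demazure modules,
which can be read off from the subalgebra attached to the short simple roots,
and that the same list describes a decomposition of the corresponding finite crystal.
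His proof of each statement depends on the other side of the picture.
We prove them separately, by short arguments.
The subquotients of the Weyl module are identified by constructing homomorphisms to level one integrable modules,
with no crystals, fusion products or dimension formulas.
The statement on crystals is proved inside the path model.
\end{abstract}

\section{Introduction}

This article concerns Weyl modules for a current algebra and the finite crystals which have the same characters.
We start with the modules.
Let $\fg$ be a complex simple Lie algebra, $\Cg=\fg\otimes\C[t]$, and $\Cg_d=\Cg\oplus\C d$, where $d$ measures the degree in $t$.
A dominant integral weight $\gl$ gives rise to the Weyl module $W(\gl)$ of \cite{CP,CL},
and to the $\fg$-stable Demazure modules $\D(\ell,\gl)[m]$ of level $\ell$ generated in degree $m$.
For simply laced $\fg$ one has $W(\gl)\cong\D(1,\gl)[0]$ by \cite{CL,FL}.
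The remaining types were settled by Naoi \cite{N}, and our purpose is to simplify the proof.

Let $\fg$ be non-simply laced, with lacing number $r\in\{2,3\}$.
The short simple roots generate a subalgebra $\fg^{\sh}$ of type $A$.
We mark the objects attached to it by $\sh$, and the restriction of weights to it by a bar.
By a theorem of Joseph (see Remark \ref{Rem:Joseph}), there is a filtration of $\Cg_d^{\sh}$-modules
\begin{equation}\label{eq:flag}
 0=D_0\subseteq\dots\subseteq D_k=\D^{\sh}(1,\ol{\gl})[0],\qquad
 D_i/D_{i-1}\cong\D^{\sh}(r,\nu_i)[m_i].
\end{equation}
Fix any such filtration, and let $\mu_i$ be the unique element of $\gl-Q_+^{\sh}$ with $\ol{\mu}_i=\nu_i$.
The main theorem is the following \cite[Theorem A]{N}.

\begin{ThmA}
There are $\Cg_d$-submodules $0=W_0\subseteq\dots\subseteq W_k=W(\gl)$ with
$W_i/W_{i-1}\cong\D(1,\mu_i)[m_i]$ for $1\le i\le k$.
\end{ThmA}

As in \cite{N}, we take for $W_i$ the submodule generated by the image of $D_i$,
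and a presentation of level one Demazure modules gives a surjection $\D(1,\mu_i)[m_i]\to W_i/W_{i-1}$.
The difficulty is its injectivity.
In \cite{N} this comes from a cycle of character inequalities, established in Sections 5--9 there
by means of path models, fusion products, and results of Kashiwara and of Naito and Sagaki
on level zero fundamental representations.

We construct the inverse map instead.
Let $V$ be the level one integrable module containing $\D(1,\mu_i)[m_i]$.
The quotient $D_i/D_{i-1}$ sits inside $V$,
and a comparison of norms of weights shows that the map $D_i\to V$ extends to $D_k$.
The image of the generator of $D_k$ is killed by $\fh\otimes t\C[t]$ and by the short simple root vectors.
At level one, the long simple root vectors then kill it automatically.
We thus get a homomorphism $W(\gl)\to V$, and it maps $W_i/W_{i-1}$ onto $\D(1,\mu_i)[m_i]$.
Beyond basic facts on Weyl modules and integrable modules, we use only Mathieu's presentation of Demazure modules,
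Garland's identity, and the Frenkel--Kac construction for $\widehat{\mathfrak{sl}}_2$.

We turn to crystals. Let $\mB(\gl)_{\cl}$ be the finite crystal of projected Lakshmibai--Seshadri paths of shape $\gl$.
Each $\eta\in\mB(\gl)_{\cl}$ has a distinguished lift $\pi_\eta$, and $\pi_\eta(1)$ is called the $\hP$-weight of $\eta$
(Subsection \ref{sub:LS}).
Write $\cB(\gL)$ for the highest weight crystal with highest element $b_\gL$,
and $\cB(\ell,\mu)[m]$ for the Demazure crystal of $\D(\ell,\mu)[m]$.
We also prove the two companions of Theorem A, which are \cite[Theorems B and C]{N}.

\begin{ThmB}
There is an isomorphism of $U_q'(\hfg)$-crystals
\[ \kappa\colon\cB(\gL_0)\otimes\mB(\gl)_{\cl}\to\bigoplus_{\eta_0}\cB\big(\gL_0+\pi_{\eta_0}(1)\big), \]
where $\eta_0$ runs over the elements for which $\gL_0+\pi_{\eta_0}(t)$ is dominant for all $t$.
The element $\kappa(b_{\gL_0}\otimes\eta)$ has weight $\gL_0+\pi_\eta(1)$, and
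\[ \kappa\big(b_{\gL_0}\otimes\mB(\gl)_{\cl}\big)=\coprod_{1\le i\le k}\cB(1,\mu_i)[m_i]. \]
\end{ThmB}

\begin{ThmC}
The graded character of $W(\gl)$ is $\sum_{\eta\in\mB(\gl)_{\cl}}e\big(\pi_\eta(1)\big)$.
\end{ThmC}

Here the new step is to unfold a path until all its directions lie in one Weyl chamber of the long roots
(Subsection \ref{sub:unfold}).
This rules out further Demazure crystals, which \cite{N} does by comparison with $\dim W(\gl)$.

Let us indicate what is taken from earlier work.
The presentation in Proposition \ref{Prop:pres} is Naoi's.
We shorten its proof by a rank one reduction of Chari and Venkatesh \cite{CV}, whose argument is included.
Controlling extensions by norms of weights is an idea of Polo \cite{P} and van der Kallen \cite{vdK};
see the appendix of \cite{AG}, and \cite{Kato}, for related results on Kac--Moody algebras.
We make no claim of novelty for Proposition \ref{Prop:ext} itself.
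The induction in Proposition \ref{Prop:dec} follows \cite[Proposition 12]{LLM} and \cite[\S7]{N},
and the conjugation in Proposition \ref{Prop:face} is a uniform version of the one in \cite[\S8.3]{N}.
No result of \cite{N} is assumed.
There are other approaches to the dimension or the character of $W(\gl)$,
by global bases (see the introduction of \cite{FL}) and by generalized Weyl modules \cite{FM}.
We are not aware of an earlier proof of Theorem A which avoids computing them.

The article is arranged as follows.
Section 2 contains notation and three elementary lemmas, and Section 3 treats defining relations.
Theorem A is proved in Section 4.
Section 5 recalls the path model, Section 6 studies the decomposition of $b_{\gL_0}\otimes\mB(\gl)_{\cl}$,
and Section 7 concludes the proofs of Theorems B and C.

\section{Notation and elementary lemmas}

Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be any complex simple Lie algebra, and $\fb=\fh\oplus\fn_+$.
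The symbols $\gD$, $\gD_+$, $\{\ga_i\}_{i\in I}$, $Q$, $Q_+$, $P_+$ and $W$ have their usual meaning.
For $\gc\in\gD_+$ fix an $\mathfrak{sl}_2$-triple $(e_\gc,\gc^\vee,f_\gc)$, and put $e_i=e_{\ga_i}$, $f_i=f_{\ga_i}$.
Long roots have square length $2$, and in the simply laced case every root counts as long.
Put $r_\gc=2/(\gc,\gc)$, so that $\langle\mu,\gc^\vee\rangle=r_\gc(\mu,\gc)$, and $r=\max_\gc r_\gc$.

Let $\hfg=\fg\otimes\C[t,t^{-1}]\oplus\C K\oplus\C d$, with Cartan subalgebra $\hfh$, Borel subalgebra $\hfb$,
index set $\hI=I\cup\{0\}$, weight lattice $\hP$ and Weyl group $\hW$.
We write $xt^s$ for $x\otimes t^s$.
We have $\hfh^*=\fh^*\oplus\C\gL_0\oplus\C\gd$, where $(\gL_0,\gd)=1$ and $(\gL_0,\gL_0)=(\gd,\gd)=0$.
The component of $\xi$ in $\fh^*$ is its \emph{classical part}, and $|\xi|^2=(\xi,\xi)$ is its \emph{norm}.
All $\Cg_d$-modules are weight modules for $\fh\oplus\C d$, and $\ch$ is the character for this subalgebra.

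For non-simply laced $\fg$, let $I^{\sh}$ index the short simple roots.
This subset determines $\gD^{\sh}$, $Q^{\sh}$, $W^{\sh}$, $\fh^{\sh}$, $\fg^{\sh}$ and $\hfg^{\sh}\subseteq\hfg$.
The additional simple root of $\hfg^{\sh}$ is $\ga_0^{\sh}=\gd-\theta^{\sh}$, where $\theta^{\sh}$ is the highest root of $\gD^{\sh}$.
The canonical central element of $\hfg^{\sh}$ is $rK$.
Let $\fz$ be the orthogonal complement of $\fh^{\sh}$ in $\fh$. In $\hfg$ we have
\begin{equation}\label{eq:z}
 \big[\fz\otimes\C[t],\ \fg^{\sh}\otimes\C[t,t^{-1}]\big]=0.
\end{equation}

A \emph{long chamber} is a closed Weyl chamber of the root system formed by the long roots.
The group $W$ permutes the long chambers transitively. Let $C_0$ be the one containing $P_+$.

\begin{Lem}\label{Lem:chamber}
Let $\gl\in P_+$.\\
{\normalfont(i)} If $\mu\in\gl-Q_+^{\sh}$ and $\ol{\mu}$ is dominant, then $\mu\in P_+$.\\
{\normalfont(ii)} $W\gl\cap C_0=W^{\sh}\gl=W\gl\cap(\gl-Q_+^{\sh})$.\\
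{\normalfont(iii)} $W^{\sh}$ stabilizes $C_0$, and the roots in $\gD_+\setminus\gD^{\sh}$ are nonnegative on $C_0$.
Hence, for any root $\ga$ and any long chamber $C$, either $s_\ga C=C$ or $\ga$ does not change sign on $C$.
\end{Lem}

\begin{proof}
Part (i) holds because the off-diagonal Cartan integers are nonpositive.
A short simple reflection permutes the positive long roots, and also the set $\gD_+\setminus\gD^{\sh}$.
So $W^{\sh}$ stabilizes $C_0$.
A point of $C_0$ is $W^{\sh}$-conjugate to a point with dominant restriction, and the latter is dominant.
This gives (iii) and the first equality in (ii).
The second equality follows in the same way from (i).
\end{proof}

In particular, the weights $\mu_i$ in Theorem A are dominant.

\begin{Lem}\label{Lem:sum}
If $r=2$, each short root $\gc\in\gD_+\setminus\gD^{\sh}$ is a sum of two positive roots, one of which is long.
\end{Lem}

\begin{proof}
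As $\gc$ is nonnegative on $C_0$, we have $s_\gc C_0\ne C_0$.
So there is a positive long root $\zeta$ with $\zeta'=-s_\gc\zeta$ positive, and then $\zeta+\zeta'=2\gc$.
One of the opposite roots $\gc-\zeta$, $\gc-\zeta'$ is positive.
\end{proof}

\begin{Lem}\label{Lem:linear}
A $\fb$-linear map between locally finite $\fg$-modules is $\fg$-linear.
\end{Lem}

\begin{proof}
We may assume that the modules $M,N$ are finite-dimensional.
A $\fb$-invariant vector of $M^*\otimes N$ is a highest weight vector of weight $0$, so it is $\fg$-invariant.
\end{proof}

\section{Weyl modules and Demazure modules}

\subsection{Definitions}

For $\mu\in P_+$, consider the following relations on a vector $v$ of a $\Cg$-module:
\begin{equation}\label{eq:W}
 e_iv=0,\qquad (ht^s)v=\gd_{s0}\langle\mu,h\rangle v,\qquad f_i^{\langle\mu,\ga_i^\vee\rangle+1}v=0
\end{equation}
for $i\in I$, $h\in\fh$ and $s\ge0$.
They imply $(\fn_+\otimes\C[t])v=0$, and $f_\gc^{\langle\mu,\gc^\vee\rangle+1}v=0$ for $\gc\in\gD_+$.
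The \emph{Weyl module} $W(\mu)$ is the cyclic $\Cg_d$-module defined by \eqref{eq:W} and $dv=0$.
It is finite-dimensional \cite{CP,CL}.

Let $V(\gL)$ be the irreducible $\hfg$-module with dominant integral highest weight $\gL$.
For $\xi\in\hW\gL$, let $v_\xi$ be an extremal vector of weight $\xi$.
The \emph{Demazure modules} are the $\hfb$-modules $V_w(\gL)=U(\hfb)v_{w\gL}$.
If $\xi=\mu+\ell\gL_0+m\gd$ with $\mu\in P_+$, $\ell\in\Z_{>0}$ and $m\in\Z$, we put
\[ \D(\ell,\mu)[m]=U(\Cg)v_\xi=U(\hfb)v_{w_0\xi}, \]
where $w_0$ is the longest element of $W$.

\begin{Thm}[Mathieu \cite{M}; see {\cite[Theorem 1]{FL}}]
The $\hfb$-module $V_w(\gL)$ is defined by a generator $v$ of weight $w\gL$ and the relations
$(\fh\otimes t\C[t])v=0$ and $x_\gb^{\max\{0,-\langle w\gL,\gb^\vee\rangle\}+1}v=0$,
where $x_\gb$ runs over the root vectors of the positive real roots $\gb$.
\end{Thm}

Conjugation by $w_0$ turns this into a presentation of $\D(\ell,\mu)[m]$ over $\fn_-\oplus\fh\oplus(\fg\otimes t\C[t])$.
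A vector killed by $\fn_+$ generates the same space over this subalgebra as over $\Cg$.
Hence the $\Cg_d$-module $\D(\ell,\mu)[m]$ is defined by \eqref{eq:W}, $dv=mv$ and, for every $\gc\in\gD_+$, the relations
\begin{equation}\label{eq:D}
 (f_\gc t^s)^{\max\{0,\langle\mu,\gc^\vee\rangle-r_\gc\ell s\}+1}v=0\qquad(s\ge0).
\end{equation}

\begin{Rem}\label{Rem:Joseph}
For simply laced $\fg$, the $\hfb$-module $\C_{\gL_0}\otimes V_w(\gL)$ is filtered by Demazure modules.
This is \cite[Theorem 5.22]{J2} at $q=1$; the case needed for $\mathfrak{sl}_2$ is proved in \cite{CSSW}.
If $V_w(\gL)$ is $\fg$-stable, so are the terms and the subquotients of the filtration,
by Lemma \ref{Lem:linear} applied from the top downwards.
Iteration yields \eqref{eq:flag}.
This filtration is part of the statement of Theorem A, and nothing about its construction will be used.
\end{Rem}

\subsection{Defining relations at level one}

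In this subsection $\ell=1$.
The next lemma and its proof are adapted from \cite[\S\S2--3]{CV}.

\begin{Lem}\label{Lem:rankone}
Let $v$ satisfy \eqref{eq:W}. Then \eqref{eq:D} holds for long $\gc$.
For short $\gc$, it follows from the two conditions\\
{\normalfont(R1)} $(f_\gc t^s)v=0$ for all integers $s\ge(\mu,\gc)$;\\
{\normalfont(R2)} $(f_\gc t^s)^2v=0$ if $s=(\mu,\gc)-\frac13$ is an integer.
\end{Lem}

\begin{proof}
Put $n=\langle\mu,\gc^\vee\rangle$ and $F=\sum_{s\ge0}(f_\gc t^s)z^s$, a series with commuting coefficients.
By Garland's identity (\cite{G}, \cite[Lemma 1.3]{CP}),
the coefficient of $z^s$ in $F^jv$ is a multiple of $(e_\gc t)^sf_\gc^{s+j}v$.
Thus $\deg F^jv\le n-j$, where $\deg0=-\infty$.

Fix $p\ge0$, and put $c=n-r_\gc p$ and $a=\max\{0,c\}$. We must show that $(f_\gc t^p)^{a+1}v=0$.
If $(r_\gc,c)=(3,1)$, this is (R2). Otherwise we claim that
\begin{equation}\label{eq:deg}
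 \deg F^jv\le(p-1)j+a\qquad\text{for all }j\ge0.
\end{equation}
The case $j=0$ is trivial, and for $j\ge r_\gc$ we have $n-j\le(p-1)j+c$.
If $0<j<r_\gc$, then (R1) gives $\deg F^jv\le(p-1)j+j\lceil c/r_\gc\rceil$,
and $j\lceil c/r_\gc\rceil\le a$ outside the excluded case.

Let $F_{<p}$ be the part of $F$ of degree less than $p$.
By \eqref{eq:deg} and the binomial formula, $(F-F_{<p})^{a+1}v$ has degree at most $(p-1)(a+1)+a<p(a+1)$.
Its coefficient of $z^{p(a+1)}$ is $(f_\gc t^p)^{a+1}v$, which therefore vanishes.
\end{proof}

\begin{Prop}\label{Prop:pres}
The module $\D(1,\mu)[m]$ is defined by \eqref{eq:W}, $dv=mv$, and the relations \eqref{eq:D} for $\gc\in\gD_+^{\sh}$ only.
In particular $\D(1,\mu)[0]\cong W(\mu)$ for simply laced $\fg$.
\end{Prop}

\begin{proof}
Let $v$ satisfy these relations.
By Lemma \ref{Lem:rankone}, it remains to check (R1) and (R2) for the short positive roots outside $\gD^{\sh}$.
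Condition (R1) holds for long roots and for $\gD_+^{\sh}$, being part of \eqref{eq:D}.
If $\gc=\zeta+\gc'$ with $\zeta,\gc'\in\gD_+$ and $\zeta$ long, then (R1) passes from $\gc'$ to $\gc$,
on taking brackets with $f_\zeta t^{(\mu,\zeta)}$.
For $r=2$ condition (R2) is empty, so Lemma \ref{Lem:sum} and induction on the height finish the proof.

Let $\fg$ be of type $G_2$, with short simple root $\ga$ and long simple root $\gb$.
Write $(\mu,\ga)=p+c/3$ with $p\in\Z$ and $c\in\{0,1,2\}$, and put $b=(\mu,\gb)$ and $X=f_\ga t^p$.
Then $X^{c+1}v=0$.

For $\ga+\gb$, we have just obtained (R1), and (R2) concerns only $c=1$.
In that case $Y=f_\gb t^b$ satisfies $Yv=0$ and $[Y,[Y,X]]=0$.
So $0=Y^2X^2v=2[Y,X]^2v$, which is (R2).

For $2\ga+\gb$, put $Y_j=(\operatorname{ad}X)^j(f_\gb t^{b+1})$ for $0\le j\le3$.
This is a nonzero multiple of $f_{j\ga+\gb}t^{jp+b+1}$, and $Y_0v=Y_1v=0$.
Brackets of the relations (R1) for $\ga$ and $\ga+\gb$ give everything required,
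except $Y_2v=0$ when $c=1$ and $Y_2^2v=0$ when $c=2$.
If $c=1$, then $0=Y_0X^2v=Y_2v$.
If $c=2$, then $0=Y_0X^3v=(3XY_2-Y_3)v$.
Now $Y_1$ commutes with $Y_3$.
Moreover $Y_1Y_2v=[Y_1,Y_2]v$ is a multiple of $(f_{3\ga+2\gb}t^{3p+2b+2})v$, which is zero by (R1) for this long root.
Applying $Y_1$ therefore gives $0=3[Y_1,X]Y_2v=-3Y_2^2v$.
\end{proof}

\section{Filtrations on Weyl modules}

\subsection{Extension of homomorphisms}

Every weight of $V(\gL)$ has norm at most $|\gL|^2$ \cite[Proposition 11.4]{Kac}.
On the other hand, for a real root $\gb$ and $a>\max\{0,-\langle\xi,\gb^\vee\rangle\}$, we have
\begin{equation}\label{eq:norm}
 |\xi+a\gb|^2-|\xi|^2=a(\gb,\gb)\big(a+\langle\xi,\gb^\vee\rangle\big)>0.
\end{equation}
Also $|\xi+s\gd|^2>|\xi|^2$ if $s>0$ and $\xi$ has positive level.
The following proposition holds for any simple $\fg$, and will be applied to $\fg^{\sh}$.

\begin{Prop}\label{Prop:ext}
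Let $V=V(\gL)$ have level $\ell>0$, and let $N\subseteq M$ be finite-dimensional $\Cg_d$-modules
with $M/N\cong\D(\ell,\nu)[m]$.
Then every $\Cg_d$-homomorphism $N\to V$ extends to $M$.
\end{Prop}

\begin{proof}
Put $D=M/N$, and let $0\to V\to E\to D\to0$ be the push-out along $N\to V$.
It suffices to split this sequence.
Let $K$ act on $E$ by $\ell$, and put $\xi=\nu+\ell\gL_0+m\gd$.

Suppose that $|\gL|^2\le|\xi|^2$. Lift the generator of $D$ to a vector $v\in E$ of weight $\xi$.
Each of the remaining relations in \eqref{eq:W} and \eqref{eq:D}, evaluated on $v$, gives a vector of $V$.
Its weight is either $\xi+s\gd$ with $s>0$, or $\xi+a\gb$ as in \eqref{eq:norm}.
This weight has norm greater than $|\gL|^2$, so the vector is zero.
Hence $v$ defines a section $D\to E$.

Suppose that $|\gL|^2>|\xi|^2$, and pass to the restricted duals $0\to D^*\to E^*\to V^*\to0$.
By \cite[Corollary 10.4]{Kac}, the $\hfb$-module $V^*$ is defined by a generator $u$ of weight $-\gL$
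and the relations $e_i^{\langle\gL,\ga_i^\vee\rangle+1}u=0$ for $i\in\hI$.
By \eqref{eq:norm}, the weights of these relations have norm greater than $|\gL|^2$, so they do not occur in $D^*$.
Any lift of $u$ of weight $-\gL$ therefore defines a $\hfb$-linear section $V^*\to E^*$.
Its transpose is a $\hfb$-linear retraction $E\to V$, which is $\Cg_d$-linear by Lemma \ref{Lem:linear}.
\end{proof}

\subsection{Short and long roots at level one}

For the rest of this section $\fg$ is non-simply laced.
Let $\mu\in P_+$ and $\xi=\mu+\gL_0+m\gd$, and let $V=V(\gL)$ be the level one module with extremal vector $v_\xi$.

\begin{Lem}\label{Lem:short}
The space $V'=U(\hfg^{\sh})v_\xi$ is an irreducible integrable highest weight $\hfg^{\sh}$-module of level $r$,
and $U(\Cg^{\sh})v_\xi=\D^{\sh}(r,\ol{\mu})[m]$.
For $h\in\fz$ and $s\ge0$, the element $ht^s$ acts on $V'$ by the scalar $\gd_{s0}\langle\mu,h\rangle$.
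\end{Lem}

\begin{proof}
The module $V'$ is integrable of level $r$.
Choose $w$ in the Weyl group of $\hfg^{\sh}$ such that $w\xi$ is dominant for $\hfg^{\sh}$.
Then $v_{w\xi}$ also generates $V'$, and by \eqref{eq:norm} it is killed by the simple root vectors of $\hfg^{\sh}$.
So $V'$ is an integrable highest weight module, hence irreducible, and $v_\xi$ is extremal in it.
The last assertion follows from \eqref{eq:z}.
\end{proof}

\begin{Lem}\label{Lem:long}
Let $u\in V$ have dominant $\fh$-weight, and assume that $(\fh\otimes t\C[t])u=0$.
Then $e_\gb u=0$ for every long root $\gb\in\gD_+$.
\end{Lem}

\begin{proof}
As $\gb$ is long, the subalgebra $\widehat{\mathfrak{sl}}_2\subseteq\hfg$ attached to $\gb$ acts on $V$ with level one.
So $V$ is a direct sum of irreducible integrable highest weight $\widehat{\mathfrak{sl}}_2$-modules of level one
\cite[Theorem 10.7]{Kac}.
By the Frenkel--Kac construction \cite{FK}, each $\gb^\vee$-eigenspace of such a module is an irreducible Fock module
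for the operators $\gb^\vee t^s$ $(s\ne0)$, and its vacuum vector is extremal.
The components of $u$ are killed by $\gb^\vee t^s$ for $s>0$, so they are multiples of extremal vectors.
Their $\gb^\vee$-eigenvalue is nonnegative, and therefore $e_\gb$ kills them.
\end{proof}

\subsection{Proof of Theorem A}

Let $v$ and $v^{\sh}$ be the generators of $W(\gl)$ and $D_k$.
By Proposition \ref{Prop:pres}, $D_k$ is the Weyl module of $\fg^{\sh}$ of highest weight $\ol{\gl}$.
So there is a $\Cg_d^{\sh}$-homomorphism $\phi\colon D_k\to W(\gl)$ with $\phi(v^{\sh})=v$. Set
\[ W_i=U(\Cg)\phi(D_i). \]
Then $W_0=0$ and $W_k=W(\gl)$. Fix $1\le i\le k$.
We construct surjections in both directions between $W_i/W_{i-1}$ and $\D(1,\mu_i)[m_i]$.

\medskip\noindent\emph{Step 1.}
Let $x\in D_i$ be a weight vector lifting the generator of $D_i/D_{i-1}$.
The class $y$ of $\phi(x)$ generates $W_i/W_{i-1}$, and satisfies the relations of $\D^{\sh}(r,\nu_i)[m_i]$.
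These include $dy=m_iy$, and the relations \eqref{eq:D} for $\fg$ with $\ell=1$, $\mu=\mu_i$ and $\gc\in\gD_+^{\sh}$.
By \eqref{eq:z}, $ht^s$ acts on $\phi(D_k)$ by $\gd_{s0}\langle\gl,h\rangle$ for $h\in\fz$.
Since $\gl$ and $\mu_i$ agree on $\fz$, the vector $y$ satisfies the middle relation of \eqref{eq:W} for $\mu_i$.
For long $\ga_j$ we have $e_jy=0$, because $\mu_i+\ga_j\notin\gl-Q_+$.
The last relation of \eqref{eq:W} holds by finite-dimensionality.
Proposition \ref{Prop:pres} now gives a surjection $\D(1,\mu_i)[m_i]\to W_i/W_{i-1}$.

\medskip\noindent\emph{Step 2.}
Take $V'\subseteq V$ as in Lemma \ref{Lem:short}, for $\xi=\mu_i+\gL_0+m_i\gd$. Consider the map
\[ D_i\to D_i/D_{i-1}\cong U(\Cg^{\sh})v_\xi\subseteq V'. \]
By Proposition \ref{Prop:ext} for $\fg^{\sh}$ and $\ell=r$, it extends successively to $D_{i+1},\dots,D_k$.
Let $\psi\colon D_k\to V'$ be the extension, and put $u=\psi(v^{\sh})$.

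The vector $u$ satisfies $du=0$ and the relations \eqref{eq:W} for $\fg^{\sh}$ and $\ol{\gl}$.
By the last assertion of Lemma \ref{Lem:short}, it has $\fh$-weight $\gl$ and is killed by $\fh\otimes t\C[t]$.
By Lemma \ref{Lem:long}, it is killed by $e_j$ for the long simple roots as well.
As $V$ is integrable, $u$ satisfies all the relations of $W(\gl)$.
Let $\Psi\colon W(\gl)\to V$ be the $\Cg_d$-homomorphism with $\Psi(v)=u$.
Then $\Psi\phi=\psi$, since the two maps agree on $v^{\sh}$. Hence
\[ \Psi(W_{i-1})=0,\qquad\Psi(W_i)=U(\Cg)v_\xi=\D(1,\mu_i)[m_i]. \]

Both modules are finite-dimensional, so the two surjections are isomorphisms. \qed

\section{Path models}

\subsection{Root operators and Demazure crystals}

A \emph{path} is a rational piecewise linear map $\pi\colon[0,1]\to\R\otimes\hP$ with $\pi(0)=0$ and $\pi(1)\in\hP$.
Its weight is $\pi(1)$, and its \emph{directions} are the values of its derivative.
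We call it \emph{integral} if all local minima of the functions $H_i(t)=\langle\pi(t),\ga_i^\vee\rangle$, $i\in\hI$, are integers.
Let $\pi$ be integral, and put $m=\min H_i$. The root operators of \cite{L} act as follows.
\begin{itemize}
\item $\te_i\pi=0$ if $m=0$. Otherwise $\te_i$ applies $s_i$ to the directions between the first time with $H_i=m$
and the last earlier time with $H_i=m+1$.
\item $\tf_i\pi=0$ if $H_i(1)=m$. Otherwise $\tf_i$ applies $s_i$ to the directions between the last time with $H_i=m$
and the first later time with $H_i=m+1$.
\end{itemize}
In particular, if $H_i$ is monotone, a power of $\te_i$ or $\tf_i$ reflects the whole path.

Concatenation, written $*$, realizes the tensor product of crystals.
A path which stays dominant and ends at $\gL$ generates a crystal isomorphic to $\cB(\gL)$,
of which it is the highest element \cite{L,J1,K2}. We write $\pi_\xi(t)=t\xi$.

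For a subset $S$ of a crystal and $J\subseteq\hI$, let $\cF_JS$ be the closure of $S$ under the $\tf_i$ with $i\in J$.
Kashiwara \cite{K1} proved that, for a reduced expression $w=s_{i_1}\cdots s_{i_n}$, the \emph{Demazure crystal}
\[ \cB_w(\gL)=\cF_{\{i_1\}}\cdots\cF_{\{i_n\}}\{b_\gL\} \]
depends only on $w\gL$ and has the character of $V_w(\gL)$.
So $\cF_{\{i\}}$ replaces $w$ by the longer of $w$ and $s_iw$.
For $J\ne\hI$, the group $\hW_J=\langle s_i\mid i\in J\rangle$ is finite, and we obtain
\begin{equation}\label{eq:FJ}
 \cF_J\cB_w(\gL)=\cB_{w'}(\gL),\quad\text{where $w'$ is the longest element of $\hW_Jw$}.
\end{equation}
If $J=I$ and $\gL$ has level $\ell>0$, then $w'\gL=w_0\mu+\ell\gL_0+m\gd$ with $\mu\in P_+$.
This Demazure crystal is denoted by $\cB(\ell,\mu)[m]$.

\subsection{Paths of level zero}\label{sub:LS}

Fix $\gl\in P_+$, and let $\mB_0(\gl)$ be the crystal generated by $\pi_\gl$.
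Give $\hW\gl$ the partial order generated by $\nu>s_\gb\nu$, for positive real roots $\gb$ with $(\nu,\gb)<0$.
Such a pair is called a \emph{$\gs$-step} if no element lies strictly between $\nu$ and $s_\gb\nu$,
and $\gs\langle\nu,\gb^\vee\rangle\in\Z$.
A \emph{$\gs$-chain} is a sequence of consecutive $\gs$-steps.

\begin{Thm}[{\cite[\S4]{L}}]\label{Thm:LS}
Each $\pi\in\mB_0(\gl)$ is integral, with directions in $\hW\gl$.
If its direction changes from $\nu^-$ to $\nu^+$ at time $\gs$, there is a $\gs$-chain from $\nu^-$ down to $\nu^+$.
\end{Thm}

A $\gs$-step changes $\gs\nu$ by an integral multiple of a root. By induction along the path, we get
\begin{equation}\label{eq:cong}
 \pi(t)-t\nu\in Q+\Z\gd
\end{equation}
whenever $\nu$ is a direction of $\pi$ at time $t$, or a member of the chain at time $t$.

Let $\cl$ denote reduction modulo $\R\gd$.
The set $\mB(\gl)_{\cl}=\cl\big(\mB_0(\gl)\big)$ is a finite $U_q'(\hfg)$-crystal, and $\cl$ commutes with the root operators.
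Each $\eta\in\mB(\gl)_{\cl}$ has a unique lift $\pi_\eta\in\mB_0(\gl)$ whose initial direction lies in $\fh^*$
\cite[\S\S2.2, 2.3, 3.1]{NS2}. These are the facts on which the definition of the $\hP$-weight rests.

For a set $\mM$ of paths, let $\mM^\circ$ consist of its members with initial direction in $\fh^*$.
Thus $\cl\colon\mB_0(\gl)^\circ\to\mB(\gl)_{\cl}$ is a bijection.

From now on we identify a long chamber $C$ with $C+\R\gd$.
Then $\hW$ acts on the long chambers, and $s_{\gc+n\gd}$ acts on them as $s_\gc$ does.

\section{The decomposition of $b_{\gL_0}\otimes\mB(\gl)_{\cl}$}

\subsection{Decomposition into Demazure crystals}

In this subsection $\fg$ is any simple Lie algebra.

\begin{Prop}\label{Prop:dec}
Let $\mM$ be a set of integral paths with directions of level zero, stable under the root operators.
Assume that $\mM^\circ$ is finite, and put $X=\pi_{\gL_0}*\mM^\circ$.
The crystal generated by any element of $X$ is a highest weight crystal of level one.
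Its highest element lies in $X$, and its intersection with $X$ is a Demazure crystal $\cB(1,\mu)[m]$.
\end{Prop}

\begin{proof}
We describe $p=\pi_{\gL_0}*\pi\in X$ by its second half, writing
$p(t)=\gL_0+\pi(t)$ and $h_i(t)=\langle p(t),\ga_i^\vee\rangle$.
The definition of the root operators gives the following, for $0\le u\le1$.
\begin{itemize}
\item[(a)] If $h_i\ge0$ on $[0,u]$, then $\te_ip$ is zero, or lies in $X$ and agrees with $p$ on $[0,u]$.
\item[(b)] If moreover $h_i(u)=0$, the same is true of $\tf_ip$.
\end{itemize}
Indeed, in both cases the reflected interval starts at a time $\ge u$ at which $h_i\le0$.
For $i=0$ this time is positive, since $h_0(0)=1$. So the initial direction of $\pi$ stays in $\fh^*$.

By (a) with $u=0$, the finite set $X$ is stable under all $\te_i$.
Hence each of its elements can be raised to a dominant path $p_0\in X$, which generates a copy of $\cB\big(p_0(1)\big)$.
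Fix $p_0$, and let $X_0$ be the intersection of this copy with $X$. By (a) again, we have:
\begin{itemize}
\item[(c)] If $p\in X_0$ is dominant on $[0,u]$, it agrees with $p_0$ there.
\end{itemize}
Choose $0=\gs_0<\dots<\gs_N=1$ such that all paths of $X$ are linear on each $[\gs_n,\gs_{n+1}]$. Put
\[ X_n=\{p\in X_0\mid p=p_0\text{ on }[0,\gs_n]\},\qquad
   J_n=\{i\in\hI\mid\langle p_0(\gs_n),\ga_i^\vee\rangle=0\}. \]
Then $X_N=\{p_0\}$ and $J_0=I$. Each $J_n$ is proper, because $p_0(\gs_n)$ has level one.
By (a) and (b), $X_n$ is stable under $\te_i$ and $\tf_i$ for $i\in J_n$.

We claim that $X_n=\cF_{J_n}X_{n+1}$ for $n<N$. The inclusion $\supseteq$ is now clear.
Conversely, raise $p\in X_n$ as far as possible by the $\te_i$ with $i\in J_n$.
The resulting path $p'\in X_n$ has $h_i\ge0$ everywhere for $i\in J_n$, and $h_i(\gs_n)>0$ for $i\notin J_n$.
So $p'$ remains dominant slightly beyond $\gs_n$.
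By (c) and linearity, $p'\in X_{n+1}$, as claimed.
The proposition now follows from \eqref{eq:FJ}.
\end{proof}

\subsection{Paths contained in a long chamber}

Let $\fg$ be non-simply laced.
For a long chamber $C$, let $\mF(C)$ be the set of paths in $\mB_0(\gl)$ all of whose directions lie in $C$.
Put $\mF=\mF(C_0)$.

\begin{Prop}\label{Prop:face}
We have $\sum_{\pi\in\mF^\circ}e\big(\ol{\pi(1)}\big)=\ch\D^{\sh}(1,\ol{\gl})[0]$.
\end{Prop}

\begin{proof}
By Lemma \ref{Lem:chamber} (ii), the directions of the paths in $\mF$ lie in $W^{\sh}\gl+\Z\gd$.
So the restriction $\pi\mapsto\ol{\pi}$ is injective on $\mF$.
We first show that its image $\ol{\mF}$ is integral and stable under the root operators of $\hfg^{\sh}$.
For $\ga_i$ with $i\in I^{\sh}$ this is clear, since $s_iC_0=C_0$.

To treat $\ga_0^{\sh}$, consider the region of the level one affine space (modulo $\gd$)
on which all simple roots of $\hfg^{\sh}$ are positive.
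It contains the fundamental alcove $A$ of $\hW$, and also an alcove $\tau A$ with a facet on the wall of $\ga_0^{\sh}$.
Thus $\ga_0^{\sh}=\tau\ga_j$ for some $j\in\hI$.
Take a reduced expression $\tau=s_{i_1}\cdots s_{i_M}$, and put $\tau_n=s_{i_1}\cdots s_{i_n}$.
The root $\tau_{n-1}\ga_{i_n}$ separates $A$ from $\tau A$, so it is not in $\gD^{\sh}+\Z\gd$.
By Lemma \ref{Lem:chamber} (iii), $\ga_{i_n}$ does not change sign on $\tau_{n-1}^{-1}C_0$, nor on its mirror image $\tau_n^{-1}C_0$.
So $H_{i_n}$ is monotone for the paths in $\mF(\tau_{n-1}^{-1}C_0)$ and $\mF(\tau_n^{-1}C_0)$,
and the pointwise action of $s_{i_n}$ exchanges these two sets.
Hence $\pi\mapsto\tau^{-1}\pi$ is a bijection $\mF\to\mF(\tau^{-1}C_0)$.
It turns the function $\langle\pi(t),(\ga_0^{\sh})^\vee\rangle$ into $H_j$, and the root operators for $\ga_0^{\sh}$ into $\te_j,\tf_j$.
These preserve $\mF(\tau^{-1}C_0)$, because $s_j\tau^{-1}C_0=\tau^{-1}s_{\theta^{\sh}}C_0=\tau^{-1}C_0$.

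We may therefore apply Proposition \ref{Prop:dec} to $\fg^{\sh}$ and $\mM=\ol{\mF}$.
It expresses our sum as a sum of level one Demazure characters,
one for each $\pi\in\mF^\circ$ such that $\gL_0^{\sh}+\ol{\pi}(t)$ stays dominant.
Let $x(t)$ be the classical part of such a path $\pi$.
By \eqref{eq:cong}, for each $t$ there is $\nu\in W^{\sh}\gl$ with $x(t)-t\nu\in Q\cap\R Q^{\sh}=Q^{\sh}$.
So $\ol{x(t)}$ lies in the orbit of $t\ol{\gl}$ under $W^{\sh}\ltimes Q^{\sh}$.
As $\fg^{\sh}$ is simply laced, this group is its affine Weyl group acting at level one,
and the orbit meets the closed fundamental alcove exactly once.
This determines $\cl(\pi)$, and hence $\pi$.

Our sum is thus a single character $\ch\D^{\sh}(1,\nu)[m]$.
Its classical weights lie in $\ol{\gl}-Q_+^{\sh}$, and $\pi_\gl$ contributes $e(\ol{\gl})$.
Therefore $\nu=\ol{\gl}$ and $m=0$.
\end{proof}

\subsection{Unfolding}\label{sub:unfold}

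\begin{Lem}\label{Lem:turn}
Let $\pi\in\mB_0(\gl)$ and $0<\gs<1$, and assume that $\xi=\gL_0+\pi(\gs)$ is dominant.
Let $\nu^-$ and $\nu^+$ be the directions of $\pi$ just before and just after $\gs$.
If a long chamber $C$ contains $\nu^+$, then $\nu^-\in gC$ for some $g$ in the stabilizer $\hW_\xi$ of $\xi$.
\end{Lem}

\begin{proof}
By Theorem \ref{Thm:LS}, it suffices to consider one step $\nu>\nu'=s_\gb\nu$ of the $\gs$-chain
and a long chamber $C\ni\nu'$, and to prove that $s_\gb C\in\hW_\xi C$. Suppose that this fails.

If $\gc$ is a real root with $(\xi,\gc)\in\Z$, then $s_\gc$ acts on the long chambers like an element of $\hW_\xi$,
namely the reflection in $\gc-(\xi,\gc)\gd$. Hence $(\xi,\gb)\notin\Z$.
By \eqref{eq:cong}, every real root $\gc$ satisfies
\begin{equation}\label{eq:cong2}
 \langle\xi,\gc^\vee\rangle\equiv\gs\langle\nu,\gc^\vee\rangle\equiv\gs\langle\nu',\gc^\vee\rangle\pmod{\Z}.
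\end{equation}
So $\langle\xi,\gb^\vee\rangle\in\Z_{\ge0}$. It follows that $\gb$ is short and $r(\xi,\gb)\ge1$.

A product of reflections in the walls separating $C$ from $s_\gb C$ carries one chamber to the other.
So some long root $\zeta$, nonnegative on $C$ and nonpositive on $s_\gb C$, has $(\xi,\zeta)\notin\Z$.
After adding a multiple of $\gd$, we may assume that $0<(\xi,\zeta)<1$.
By \eqref{eq:cong2}, the inequalities $(\nu,\zeta)<0<(\nu',\zeta)$ are strict.
Since $\nu'-\nu$ is a positive multiple of $\gb$, we have $(\gb,\zeta)>0$, that is, $(\gb,\zeta)=1$.
Put $\zeta'=-s_\gb\zeta=r\gb-\zeta$. Then $(\xi,\zeta')>0$.
As $\xi$ is dominant, both $\zeta$ and $\zeta'$ are positive roots.

Call a positive real root $\gc$ \emph{separating} if $(\nu,\gc)<0<(\nu',\gc)$.
Both $\zeta$ and $\zeta'$ are separating. For a separating root $\gc$, we have
\begin{equation}\label{eq:neg}
 s_\gc\gb\ \text{is negative},
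\end{equation}
since otherwise $\nu>s_\gc\nu>s_\gc\nu'>\nu'$, contrary to the definition of a step.
So $\ga=\zeta-\gb$ and $\ga'=\zeta'-\gb$ are positive roots. Their sum is $(r-2)\gb$, which forces $r=3$.

If $(\nu,\ga)\ge0$, then $(s_\zeta\nu,\gb)\le0$, and we get $\nu>s_\zeta\nu\ge s_\gb s_\zeta\nu=s_{\zeta'}\nu'>\nu'$.
This is again impossible. Thus $(\nu,\ga)<0$, and by symmetry $(\nu,\ga')<0$.
Since $s_\gb\ga=-\ga'$, the root $\ga$ is separating.
But $s_\ga\gb=\gb-\ga=\ga'$ is positive, which contradicts \eqref{eq:neg}.
\end{proof}

\begin{Prop}\label{Prop:unfold}
Each of the Demazure crystals into which Proposition \ref{Prop:dec} divides $\pi_{\gL_0}*\mB_0(\gl)^\circ$
meets $\pi_{\gL_0}*\mF^\circ$.
\end{Prop}

\begin{proof}
We keep the notation $X_n$, $J_n$, $\gs_n$ of that proposition.
For $n<N$, let $S_n$ be the set of long chambers $C$ such that some $p\in X_n$ has all its directions on $[\gs_n,1]$ in $C$.

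The set $S_n$ is stable under $\hW_{J_n}$.
Indeed, let $C$ and $p$ be as above, and let $i\in J_n$ with $s_iC\ne C$.
By Lemma \ref{Lem:chamber} (iii), $h_i$ is monotone on $[\gs_n,1]$.
It is also nonnegative on $[0,\gs_n]$, and zero at $\gs_n$.
So a power of $\te_i$ or $\tf_i$ reflects exactly the part of $p$ after $\gs_n$.
The result lies in $X_n$, and hence $s_iC\in S_n$.

Clearly $S_{N-1}\ne\emptyset$. Suppose that $S_n\neq\emptyset$ for some $n\ge1$.
The stabilizer of $p_0(\gs_n)$ is $\hW_{J_n}$.
By Lemma \ref{Lem:turn}, some member of $S_n$ therefore contains the direction on $[\gs_{n-1},\gs_n]$,
which is common to all paths of $X_n$. This chamber belongs to $S_{n-1}$.

Hence $S_0$ is nonempty. It is stable under $\hW_{J_0}=W$, so it contains $C_0$.
\end{proof}

\section{Proofs of Theorems B and C}

\begin{proof}[Proof of Theorem B]
Put $X=\pi_{\gL_0}*\mB_0(\gl)^\circ$, and let $\cB\subseteq\cB(\gL_0)\otimes\mB_0(\gl)$ be the crystal generated by $X$.
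By Proposition \ref{Prop:dec}, $\cB$ is the direct sum appearing in the theorem,
and $X=\coprod_j\cB(1,\mu_j')[n_j]$ for certain $\mu_j'\in P_+$ and $n_j\in\Z$.

The map $\mathrm{id}\otimes\cl\colon\cB\to\cB(\gL_0)\otimes\mB(\gl)_{\cl}$ commutes with the root operators,
and sends $X$ bijectively onto $b_{\gL_0}\otimes\mB(\gl)_{\cl}$.
By the tensor product rule, every element of the target can be raised into this subset. So the map is surjective.
Suppose that $p$ and $p'$ have the same image, and let $E$ be a product of operators $\te_i$ raising $p$ to a highest element.
Then $Ep'$ is also a highest element. Both lie in $X$, so $Ep=Ep'$, and $p=p'$.
Let $\kappa$ be the inverse map.
It sends $b_{\gL_0}\otimes\eta$ to $\pi_{\gL_0}*\pi_\eta$, which has weight $\gL_0+\pi_\eta(1)$.

It remains to identify the pairs $(\mu_j',n_j)$.
For $\pi\in\mB_0(\gl)$, the classical part of $\pi(1)$ lies in $\gl+Q$,
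and is a convex combination, with positive coefficients, of the classical parts of the directions.
So it lies in $\gl-Q_+$, and by Lemma \ref{Lem:chamber} (ii) it lies in $\gl-Q_+^{\sh}$ exactly when $\pi\in\mF$.
In particular $\mu_j'\in\gl-Q_+$.
By Proposition \ref{Prop:unfold}, the set $\mu_j'-Q_+$ meets $\gl-Q_+^{\sh}$.
Therefore $\mu_j'\in\gl-Q_+^{\sh}$ for every $j$.

By the PBW theorem, the part of $\D(1,\mu_j')[n_j]$ with $\fh$-weights in $\gl-Q_+^{\sh}$
is the $\Cg^{\sh}$-submodule generated by the cyclic vector.
By Lemma \ref{Lem:short}, it is $\D^{\sh}(r,\ol{\mu_j'})[n_j]$.
Proposition \ref{Prop:face} and \eqref{eq:flag} now give
\[ \sum_j\ch\D^{\sh}(r,\ol{\mu_j'})[n_j]=\ch\D^{\sh}(1,\ol{\gl})[0]=\sum_i\ch\D^{\sh}(r,\nu_i)[m_i]. \]
The characters $\ch\D^{\sh}(r,\nu)[m]$ have distinct leading terms $e(\nu+m\gd)$, so they are linearly independent.
Since restriction is injective on $\gl-Q_+^{\sh}$, the multisets $\{(\mu_j',n_j)\}$ and $\{(\mu_i,m_i)\}$ coincide.
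\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorems A and B, both expressions equal $\sum_i\ch\D(1,\mu_i)[m_i]$.
\end{proof}

\begin{Rem}
(i) The simply laced case, where $k=1$, $\mu_1=\gl$ and $m_1=0$, is covered by the same arguments.
Theorem A is then Proposition \ref{Prop:pres}.
Also $\mF^\circ=\{\pi_\gl\}$, so Proposition \ref{Prop:unfold} leaves only the Demazure crystal $\cB(1,\gl)[0]$.\\
(ii) Write $\gl=\sum_i\gl_i\varpi_i$ in terms of the fundamental weights.
By \cite[Theorem 3.2]{NS1}, $\mB(\gl)_{\cl}\cong\bigotimes_i\mB(\varpi_i)_{\cl}^{\otimes\gl_i}$.
So Theorem C yields $\dim W(\gl)=\prod_i\dim W(\varpi_i)^{\gl_i}$, as in \cite{N}.
This tensor product decomposition was not needed for Theorems A, B and C.
\end{Rem}

\end{document}
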